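\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\Cau}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\hA}{\widehat A}
\newcommand{\OO}{{\rm O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Semi-classical Weights and the Schlesinger Equations]
{Regular semi-classical Weights on the Unit Circle and the Schlesinger Equations:
an elementary Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Forrester and Witte that the
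bi-orthogonal polynomials on the unit circle with weight
$\prod_{j=1}^m(z-z_j)^{\rho_j}$ obey a Fuchsian system whose coefficients satisfy
Laguerre-Freud equations in the degree $n$ and the Schlesinger equations in the $z_j$.
Each residue matrix is written down at the outset by prescribing its eigenvectors.
The error in the spectral equation, and likewise in the deformation equation, is then a
polynomial of degree less than $n$ with $n$ vanishing moments, and is therefore zero.
No Riemann-Hilbert problem, local analysis at the singularities of the weight or
Christoffel-Darboux formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

Given a complex weight $w$ on the unit circle $\TT$, write
\begin{equation}
  \av{f}:=\int_{\TT}\frac{d\zeta}{2\pi i\zeta}\,w(\zeta)f(\zeta),\qquad
  I_n:=\det\big[\langle\zeta^{k-j}\rangle\big]_{0\le j,k\le n-1},\qquad I_0:=1 .
\end{equation}
The Toeplitz determinant $I_n$ is the Haar average of $\det w(U)$ over $U\in U(n)$.
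Spectral gap probabilities, moments of characteristic polynomials and diagonal Ising
correlations all take this form with a weight of the regular semi-classical class
\begin{equation}\label{wgt}
  w(z)=\prod_{j=1}^m(z-z_j)^{\rho_j},\qquad z_1=0,\qquad \rho:=\sum_{j=1}^m\rho_j .
\end{equation}
Forrester and Witte \cite{FW} characterised these determinants by means of the
bi-orthogonal polynomials $\phi_n,\bar\phi_n$, the reciprocal polynomials $\phi_n^*$ and
the associated functions $\epsilon_n,\epsilon_n^*$, whose definitions are recalled in
Section 2. Let $\kappa_n$ be the common leading coefficient of $\phi_n$ and $\bar\phi_n$,
let $r_n=\phi_n(0)/\kappa_n$ and $\bar r_n=\bar\phi_n(0)/\kappa_n$, and put
\begin{equation}\label{YK}
  Y_n=\begin{pmatrix}\phi_n&\epsilon_n/w\\ \phi_n^*&-\epsilon_n^*/w\end{pmatrix},\qquad
  K_n=\frac{\kappa_{n+1}}{\kappa_n}
      \begin{pmatrix}z&r_{n+1}\\ \bar r_{n+1}z&1\end{pmatrix}.
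\end{equation}
Bars do not denote complex conjugation. A prime stands for $\partial/\partial z$ and a dot
for $\partial/\partial t$. The main result of \cite{FW} is distributed over Propositions
3.1--3.4 and Corollary 3.3 of that work, and we collect it into one statement.

\begin{theorem}[\cite{FW}]\label{main}
Let $w$ be as in Definition \ref{rsc}, with $I_n\ne0$ for all $n$. Then the following
hold for every $n\ge0$.
\begin{enumerate}
\item[(i)] $Y_n'=A_nY_n$, where $A_n=\sum_{j=1}^mA_{nj}/(z-z_j)$ and
\begin{gather}
  A_{nj}=-\frac{\rho_j}{2z_j^n}
  \begin{pmatrix}\phi_n^*\epsilon_n&-\phi_n\epsilon_n\\
   -\phi_n^*\epsilon_n^*&\phi_n\epsilon_n^*\end{pmatrix}_{z=z_j}\quad(j\ge2),\qquad
  A_{n1}=(n-\rho_1)\begin{pmatrix}1&-r_n\\0&0\end{pmatrix},\label{res}\\
  A_{n\infty}:=-\sum_{j=1}^mA_{nj}
  =\begin{pmatrix}-n&0\\-(n+\rho)\bar r_n&\rho\end{pmatrix}.\label{resinf}
\end{gather}
\item[(ii)] $Y_{n+1}=K_nY_n$, and the discrete Schlesinger equations
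\begin{equation}\label{dSch}
  A_{n+1,j}=K_n(z_j)A_{nj}K_n(z_j)^{-1},\qquad j\ge2,
\end{equation}
hold. The coefficient functions $\Theta_n,\Theta_n^*,\Omega_n,\Omega_n^*$ which
parameterise $A_n$ in \eqref{N} are polynomials of degrees at most $m-2,m-2,m-1,m-1$.
They obey the Laguerre-Freud equations \eqref{L11}--\eqref{Ltr} and
\eqref{bil0}--\eqref{bil2}.
\item[(iii)] If the singularities move along trajectories $z_j(t)$, then
$\dot Y_n=B_nY_n$, where
\begin{equation}\label{B}
  B_n=B_\infty-\sum_{j=2}^m\frac{\dot z_jA_{nj}}{z-z_j},\qquad
  B_\infty=\dot G_nG_n^{-1},\qquad
  G_n=\begin{pmatrix}\kappa_n&0\\ \bar\phi_n(0)&1/\kappa_n\end{pmatrix},
\end{equation}
and the Schlesinger equations hold:
\begin{equation}\label{Sch}
  \dot A_{nj}=[B_\infty,A_{nj}]
  +\sum_{k\ne j}\frac{\dot z_j-\dot z_k}{z_j-z_k}[A_{nk},A_{nj}],\qquad
  \dot A_{n\infty}=[B_\infty,A_{n\infty}].
\end{equation}
\item[(iv)] The monodromy matrices of $Y_n$ are upper triangular and depend on neither
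$t$ nor $n$.
\end{enumerate}
\end{theorem}

Three routes to results of this type are known. The first goes back to Laguerre. It was
developed on the line by Magnus \cite{Ma}, and on the circle in \cite{FW} and \cite{Wi}.
One finds an inhomogeneous differential equation for the Carath\'eodory function,
deduces that certain Wronskians are polynomials, and bounds their degrees by expanding
at $0$ and $\infty$. The second expands a derivative in the orthogonal basis and sums
the expansion with the Christoffel-Darboux formula. This gives the ladder operators of
Chen and Ismail \cite{CIs} and Ismail and Witte \cite{IW}, the deformation equations in
\cite{FW}, and the general theory of Bertola and Gekhtman \cite{BG}. The third, and the
shortest we know of, starts from the Riemann-Hilbert problem of Fokas, Its and Kitaev
\cite{FIK}. We refer to Chen and Its \cite{CIt}, to Bertola \cite[Sections 4, 5]{Be},
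and to the recent accounts \cite{BFR} and \cite{LL}. There the Plemelj formulae show that
$Y_n'Y_n^{-1}$ and $\dot Y_nY_n^{-1}$ have no jump, a local representation of $Y_n$ at
each singular point gives their principal parts, and Liouville's theorem completes the
argument. For singularities on the contour this local step requires an analysis of
Cauchy integrals near their end-points, with logarithmic terms when the exponent is an
integer.

In all three approaches the residue matrices are the outcome of the calculation. Here we
begin with them. For $j\ge2$ we define $A_{nj}$ to have the eigenvectors
$(\phi_n,\phi_n^*)^T$ and $(\epsilon_n,-\epsilon_n^*)^T$, evaluated at $z_j$, with
eigenvalues $0$ and $-\rho_j$. The first eigenvector makes the error in the proposed
differential equation a polynomial of degree less than $n$. The second makes the Cauchy
transform of this error vanish to order $n$ at the origin. Since $I_n\ne0$ the error is
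zero, which is the first column of the equation. Its transform is then zero too, which
is the second column. The same few lines treat $\partial/\partial z$ and
$\partial/\partial t$, and singularities on or off the circle. The only analytic
ingredients are integration by parts and differentiation under the integral sign.

The eigenvector description of the residues is known as a consequence of the
differential equation \cite{CIt}, \cite{FW}, and the form \eqref{dSch} of the difference
equations appears in \cite{CIt}. Identifying a polynomial by counting orthogonality
conditions is a device at least as old as the work of Shohat \cite{Sh}, and counting
orders of vanishing underlies Yamada's Pad\'e method \cite{Ya}. What we have not found
elsewhere is the use of the eigenvectors as a definition, which reduces both
differential equations to a single vanishing criterion.

Section 2 contains this criterion and the classical recurrence, for a general weight.
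Theorem \ref{main} is proved in Section 3. The substance lies in Lemma \ref{key} and
Propositions \ref{spec} and \ref{defo}, and the other statements are short consequences
of these. No result of \cite{FW} is assumed.

\section{Bi-orthogonal Polynomials on the Unit Circle and a Vanishing Criterion}

In this section $w$ is any integrable weight with $I_n\ne0$ for all $n$. The
bi-orthogonal polynomials of Baxter \cite{Ba} are defined by
$\langle\phi_k(\zeta)\bar\phi_n(1/\zeta)\rangle=\delta_{kn}$. In terms of
$\phi_n^*(z):=z^n\bar\phi_n(1/z)$ this says that
\begin{equation}\label{orth}
  \langle\zeta^{-k}\phi_n\rangle=\frac{\delta_{kn}}{\kappa_n},\qquad
  \langle\zeta^{-k}\phi_n^*\rangle=\frac{\delta_{k0}}{\kappa_n},\qquad 0\le k\le n .
\end{equation}
Both linear systems have determinant $I_{n+1}$, and Cramer's rule gives
$\kappa_n^2=I_n/I_{n+1}$. Note that $\phi_n^*$ has constant term $\kappa_n$, and that its
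coefficient of $z^n$ is $\bar\phi_n(0)$.

For $z\notin\TT$ we use the Cauchy transform
\begin{equation}
  \Cau[f](z):=\int_{\TT}\frac{d\zeta}{\pi i}\,\frac{w(\zeta)f(\zeta)}{\zeta-z}
  =2\av{\frac{\zeta f(\zeta)}{\zeta-z}} ,
\end{equation}
applied componentwise to vectors. Its Taylor series at the origin is
$2\sum_{k\ge0}\langle\zeta^{-k}f\rangle z^k$.

\begin{lemma}\label{van}
If $f$ is a polynomial of degree less than $n$ and $\Cau[f](z)=\OO(z^n)$ as $z\to0$,
then $f=0$.
\end{lemma}
\begin{proof}
The conditions $\langle\zeta^{-k}f\rangle=0$, $0\le k<n$, form a homogeneous linear
system for the coefficients of $f$ with determinant $I_n\neq0$.
\end{proof}

Let $\ee_1,\ee_2$ be the standard column vectors, and define for $n\ge0$
\begin{equation}\label{PE}
  P_n:=\begin{pmatrix}\phi_n\\ \phi_n^*\end{pmatrix},\qquad
  E_n=\begin{pmatrix}\epsilon_n\\-\epsilon_n^*\end{pmatrix}
  :=\Cau[P_n]-\frac{2}{\kappa_n}\ee_2 .
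\end{equation}
These are the associated functions of \cite{FW}, as one sees by writing the kernel
$(\zeta+z)/(\zeta-z)$ used there as $2\zeta/(\zeta-z)-1$. From \eqref{orth},
\begin{equation}\label{ends}
  E_n=\frac{2z^n}{\kappa_n}\ee_1+\OO(z^{n+1})\quad(z\to0),\qquad
  E_n=-\frac{2}{\kappa_n}\ee_2+\OO(z^{-1})\quad(z\to\infty).
\end{equation}
The integral in \eqref{PE} also defines $E_n(a)$ at any $a\in\TT$ for which
$w(\zeta)/(\zeta-a)$ is integrable. For such $a$, and for all $a\notin\TT$, partial
fractions give
\begin{equation}\label{pf}
  \Cau\Big[\frac{P_n}{\zeta-a}\Big](z)=\frac{E_n(z)-E_n(a)}{z-a}.
\end{equation}

The next result is classical, and we include its proof for completeness.

\begin{proposition}[\cite{Ba}, \cite{Ge}]\label{rec}
Wherever $E_n$ is defined,
\begin{equation}
  P_{n+1}=K_nP_n,\quad E_{n+1}=K_nE_n,\quad \det K_n=z,\quad \det(P_n,E_n)=-2z^n .
\end{equation}
\end{proposition}
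\begin{proof}
The polynomials
\[
  \frac{\kappa_{n+1}\phi_{n+1}-\phi_{n+1}(0)\phi_{n+1}^*}{z}-\kappa_n\phi_n,\qquad
  \kappa_{n+1}\phi_{n+1}^*-\bar\phi_{n+1}(0)\phi_{n+1}-\kappa_n\phi_n^*
\]
have degree at most $n$, and by \eqref{orth} they are orthogonal to
$1,\zeta^{-1},\dots,\zeta^{-n}$. Hence both vanish, by Lemma \ref{van}. The constant
term of the second gives
\begin{equation}\label{kap}
  1-r_{n+1}\bar r_{n+1}=\frac{\kappa_n^2}{\kappa_{n+1}^2}=\frac{I_nI_{n+2}}{I_{n+1}^2},
\end{equation}
so that $\det K_n=z$. Solving the two relations for $P_{n+1}$ yields
$P_{n+1}=K_n(1)(z\phi_n,\phi_n^*)^T=K_nP_n$. Now apply the map
$f\mapsto2z\langle f/(\zeta-z)\rangle=\Cau[f]-2\av f$ to the first of these equalities.
It sends $P_{n+1}$, $\zeta\phi_n$, $\phi_n^*$ to $E_{n+1}$, $z\epsilon_n$,
$-\epsilon_n^*$, and so $E_{n+1}=K_nE_n$. Finally
$\det(P_0,E_0)=-2\kappa_0^2\av1=-2$, and induction gives the last formula.
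\end{proof}

\section{Regular Semi-classical Weights, Residue Matrices and Schlesinger Equations}

\begin{definition}\label{rsc}
The weight is given by \eqref{wgt} with $m\ge2$, distinct $z_j$ and complex $\rho_j$.
Those $z_j$ which lie on $\TT$ have $\Re\rho_j>0$. They divide $\TT$ into arcs, on each
of which $w$ may be any constant multiple of a branch of the product. If no $z_j$ lies on
$\TT$, the branch is required to be single-valued on $\TT$. We set
\begin{equation}
  W(z)=\prod_{j=1}^m(z-z_j),\qquad
  \frac{2V}{W}=\frac{w'}{w}=\sum_{j=1}^m\frac{\rho_j}{z-z_j}.
\end{equation}
Off $\TT$, as in \eqref{YK}, $w$ denotes any local branch of the product.
\end{definition}

This covers the setting of \cite{FW}, where $w$ and $w'$ are integrable on $\TT$ and $w$
closes up. We do not need the further condition $\rho_j\notin\mathbb Z_{\ge0}$ imposed
there. In particular $\rho_1=0$ is allowed, so taking $z_1=0$ is no restriction. The
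condition $\Re\rho_j>0$ is relaxed in Remark \ref{fp}.

As $w$ is absolutely continuous on $\TT$, integration by parts gives
\begin{equation}\label{ibp}
  \Cau[f]'=\Cau[f'+fw'/w]
\end{equation}
for every polynomial $f$. Moreover each $E_n(z_j)$ is defined. For $j\ge2$ the vectors
$P_n(z_j)$ and $E_n(z_j)$ are independent by Proposition \ref{rec}, so we may
\emph{define} $A_{nj}$ by
\begin{equation}\label{eig}
  A_{nj}P_n(z_j)=0,\qquad \hA_{nj}E_n(z_j)=0,\qquad\text{where }
  \hA_{nj}:=A_{nj}+\rho_j\mathbb I .
\end{equation}
Explicitly $A_{nj}v=\tfrac12\rho_jz_j^{-n}\det(P_n(z_j),v)\,E_n(z_j)$, which is the
matrix in \eqref{res}. We define $A_{n1}$ by \eqref{res}. Then $A_{n1}P_n(0)=0$ and
\begin{equation}\label{eig0}
  \hA_{n1}\ee_1=n\ee_1 .
\end{equation}
By \eqref{ends}, $E_n(0)$ is zero if $n\ge1$ and a multiple of $\ee_1$ if $n=0$. Thus
\eqref{eig} holds for $j=1$ as well.

\begin{lemma}\label{key}
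For $1\le j\le m$ the vector $A_{nj}P_n/(z-z_j)$ is a polynomial of degree less than
$n$, and
\begin{equation}
  \Cau\Big[\frac{\hA_{nj}P_n}{\zeta-z_j}\Big]=\frac{\hA_{nj}E_n}{z-z_j}.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from the first relation in \eqref{eig}. The other follows
from the second relation and \eqref{pf}.
\end{proof}

\begin{proposition}\label{spec}
We have $Y_n'=A_nY_n$, and $A_{n\infty}$ is given by \eqref{resinf}.
\end{proposition}
\begin{proof}
By Lemma \ref{key} the error
\[
  R:=P_n'-A_nP_n=P_n'+\frac{w'}{w}P_n-\sum_{j=1}^m\frac{\hA_{nj}P_n}{z-z_j}
\]
is a polynomial of degree less than $n$. By the same lemma and \eqref{ibp},
\[
  \Cau[R]=E_n'-\sum_{j=1}^m\frac{\hA_{nj}E_n}{z-z_j}.
\]
By \eqref{ends} this equals
$2\kappa_n^{-1}z^{n-1}(n\ee_1-\hA_{n1}\ee_1)+\OO(z^n)$ as $z\to0$, and the first term
vanishes by \eqref{eig0}. Lemma \ref{van} gives $R=0$, and hence $\Cau[R]=0$ on both
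sides of $\TT$. These two equations are the two columns of $Y_n'=A_nY_n$.

At infinity, the coefficient of $z^{n-1}$ in $R$ shows that $A_{n\infty}$ has the
eigenvector $(1,\bar r_n)^T$ with eigenvalue $-n$. The coefficient of $z^{-1}$ in
$\Cau[R]$ shows that it has the eigenvector $\ee_2$ with eigenvalue $\rho$. This is
\eqref{resinf}.
\end{proof}

We turn to the dependence on $n$. Differentiating $Y_{n+1}=K_nY_n$ gives
\begin{equation}\label{comp}
  A_{n+1}K_n-K_nA_n=K_n' .
\end{equation}

\begin{proposition}\label{disc}
The equations \eqref{dSch} hold, and
\begin{equation}\label{close}
  (n+1+\rho)\,r_{n+1}=\sum_{j=2}^mz_j(A_{nj})_{12},\qquad
  (n+1-\rho_1)\,\bar r_{n+1}=\sum_{j=2}^m\frac{(A_{nj})_{21}}{z_j}.
\end{equation}
\end{proposition}
\begin{proof}
The residue of \eqref{comp} at $z_j$ is \eqref{dSch}. The off-diagonal entries of
\eqref{comp} are
\begin{align*}
  r_{n+1}\big[(A_{n+1})_{11}-(A_n)_{22}\big]+(A_{n+1})_{12}-z(A_n)_{12}&=0,\\
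  \bar r_{n+1}z\big[(A_{n+1})_{22}-(A_n)_{11}\big]+z(A_{n+1})_{21}-(A_n)_{21}
  &=\bar r_{n+1}.
\end{align*}
In the first take the coefficient of $z^{-1}$ at infinity, using \eqref{resinf}. In the
second put $z=0$, using the form of $A_{n1}$.
\end{proof}

\begin{remark}
The scalar factor in $K_n$ cancels from \eqref{dSch}. So, unless $-\rho$ or $\rho_1$ is a
positive integer, \eqref{dSch} and \eqref{close} form a closed recurrence for the residue
matrices. The Toeplitz determinants are recovered from it by \eqref{kap}.
\end{remark}

The scalar form of these equations involves the coefficient functions of \cite{FW},
whose definition requires $r_n\bar r_n\ne0$. We assume this in Corollary \ref{coef} and
Proposition \ref{bil} only. With the abbreviations
$\theta_n=\kappa_{n+1}\Theta_n/\kappa_n$ and
$\theta_n^*=\kappa_{n+1}\Theta_n^*/\kappa_n$, they are defined by
\begin{equation}\label{N}
  WA_n+V\mathbb I=\begin{pmatrix}z\theta_n-\Omega_n&r_{n+1}\theta_n\\
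  -\bar r_{n+1}z\theta_n^*&\Omega_n^*-\theta_n^*\end{pmatrix}.
\end{equation}
For instance, by Proposition \ref{rec} the $(1,1)$-entry of $Y_n'=A_nY_n$ becomes
$W\phi_n'=\Theta_n\phi_{n+1}-(\Omega_n+V)\phi_n$.

\begin{corollary}\label{coef}
The coefficient functions are polynomials, with highest and lowest terms
\begin{align*}
 \theta_n&=(n+1+\rho)z^{m-2}+\dots+(\rho_1-n)W'(0)\,r_n/r_{n+1},\\
 \theta_n^*&=-(n+\rho)(\bar r_n/\bar r_{n+1})z^{m-2}+\dots+(n+1-\rho_1)W'(0),\\
 \Omega_n&=(1+\tfrac12\rho)z^{m-1}+\dots+(\tfrac12\rho_1-n)W'(0),\\
 \Omega_n^*&=-\tfrac12\rho\,z^{m-1}+\dots+(n+1-\tfrac12\rho_1)W'(0).
\end{align*}
With $q=r_{n+1}\bar r_{n+1}$ they satisfy
\begin{align}
 \Omega_n-\Omega_{n+1}+(z+\bar r_{n+1}r_{n+2})\theta_{n+1}-z\theta_n+q\theta_n^*
  &=W/z,\label{L11}\\
 \Omega_{n+1}+\Omega_n^*-(z+r_{n+2}/r_{n+1})\theta_{n+1}+z\theta_n-\theta_n^*
  &=0,\label{L12}\\
 \Omega_{n+1}^*+\Omega_n-(1+z\bar r_{n+2}/\bar r_{n+1})\theta_{n+1}^*-z\theta_n+\theta_n^*
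  &=W/z,\label{L21}\\
 \Omega_n^*-\Omega_{n+1}^*+(1+zr_{n+1}\bar r_{n+2})\theta_{n+1}^*+qz\theta_n-\theta_n^*
  &=0,\label{L22}\\
 \Omega_n^*-\Omega_n+z\theta_n-\theta_n^*&=nW/z.\label{Ltr}
\end{align}
\end{corollary}
\begin{proof}
The matrix $WA_n$ is a polynomial $-A_{n\infty}z^{m-1}+\dots+W'(0)A_{n1}$, and
$(A_{n\infty})_{12}=(A_{n1})_{21}=0$. This gives polynomiality and the bounds on the
degrees. The highest term of $\theta_n$ and the lowest term of $\theta_n^*$ are given by
\eqref{close}, and the other terms are read off from $A_{n\infty}$ and $A_{n1}$.
Equations \eqref{L11}--\eqref{L22} are the four entries of \eqref{comp}. Equation
\eqref{Ltr} says that ${\rm Tr}A_n=n/z-2V/W$, which is clear from the eigenvalues of the
$A_{nj}$.
\end{proof}

Further terms of these expansions, of which \cite{FW} lists one more at each end, are
found by substituting the series for $P_n$ and $E_n$ into $A_n=Y_n'Y_n^{-1}$. We do not
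reprint them.

\begin{proposition}\label{bil}
Put $X=(1-q)\theta_{n+1}r_{n+2}/r_{n+1}$ and
$X^*=(1-q)z\theta_{n+1}^*\bar r_{n+2}/\bar r_{n+1}$. At each $z=z_j$, $j\ge2$, the
following six bilinear identities hold:
\begin{align}
 (\Omega_n-z\theta_n)^2-V^2&=qz\theta_n\theta_n^*,&
 (\Omega_n^*-\theta_n^*)^2-V^2&=qz\theta_n\theta_n^*,\label{bil0}\\
 \Omega_n^2-V^2&=z\theta_nX,&
 \Omega_n^{*2}-V^2&=\theta_n^*X^*,\label{bil1}\\
 (\Omega_n-X)^2-V^2&=q\theta_n^*X,&
 (\Omega_n^*-X^*)^2-V^2&=qz\theta_nX^*.\label{bil2}
\end{align}
\end{proposition}
\begin{proof}
Evaluate everything at $z_j$, and write $x=z\theta_n$, $y=\theta_n^*$. The matrix
\eqref{N} equals $W'A_{nj}+V\mathbb I$, and has eigenvalues $\pm V$ because
$2V=\rho_jW'$. Its trace gives $\Omega_n-x=\Omega_n^*-y=:u$. Its determinant gives
$u^2-V^2=qxy$, which is \eqref{bil0}. Adding \eqref{L11} to \eqref{L12}, and
\eqref{L21} to \eqref{L22}, we find
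\[
  X=2u+x+qy,\qquad X^*=2u+y+qx .
\]
Whenever $\xi\eta=u^2-V^2$ one has $(u+\xi)^2-V^2=\xi(2u+\xi+\eta)$. The choices
$(\xi,\eta)=(x,qy)$, $(y,qx)$, $(qy,x)$, $(qx,y)$ give the other four identities.
\end{proof}

\begin{remark}
These are the identities of \cite[Proposition 3.2]{FW}, with $n$ shifted by one in
\eqref{bil2}, apart from a misprint. In the third identity listed there the coefficient
$\phi_{n+1}(0)\bar\phi_n(0)/\kappa_n^2$ should be multiplied by $\kappa_{n-1}/\kappa_n$.
This can be checked on $w=|1-z|^{2\gamma}$, for which
$r_n=\bar r_n=\gamma/(n+\gamma)$, $V(1)=\gamma$ and
$\theta_n=-\theta_n^*=\Omega_n(1)=n+1+\gamma$.
\end{remark}

Now let the $z_j$ depend smoothly on $t$, remaining distinct, with $z_1=0$. The exponents
and the constants attached to the arcs are held fixed, and we work on an interval where
the $I_n$ do not vanish. Singularities off the contour stay off it. Those on it may slide
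along $\TT$, or may move in any direction and carry the contour with them, since
$|\zeta|=1$ has played no part. For a polynomial $f$ depending smoothly on $t$,
\begin{equation}\label{leib}
  \frac{\partial}{\partial t}\Cau[f]=\Cau[\dot f+f\dot w/w],\qquad
  \frac{\dot w}{w}=-\sum_{j=2}^m\frac{\rho_j\dot z_j}{z-z_j}.
\end{equation}
This is Leibniz's rule. If a moving arc is parameterised by $s\in[0,1]$, the integrand is
$s^a(1-s)^b$ times a smooth function of $(s,t)$, where $a,b$ are fixed and have positive
real part, so there are no end-point terms. In the same way the moments, and hence
$\kappa_n$ and $P_n$, are smooth in $t$.

\begin{proposition}\label{defo}
We have $\dot Y_n=B_nY_n$ with $B_n$ given by \eqref{B}. In terms of the residues,
\begin{equation}\label{Binf}
  B_\infty=\sum_{j=2}^m\frac{\dot z_j}{z_j}
  \begin{pmatrix}\frac12(A_{nj})_{22}&0\\-(A_{nj})_{21}&-\frac12(A_{nj})_{22}\end{pmatrix}.
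\end{equation}
\end{proposition}
\begin{proof}
By definition $\partial/\partial t-B_\infty$ annihilates the two columns of $G_n$. The
first column is the coefficient of $z^n$ in $P_n$. So by Lemma \ref{key} the error
\[
  R:=\dot P_n-B_nP_n
  =\dot P_n+\frac{\dot w}{w}P_n-B_\infty P_n+\sum_{j=2}^m\frac{\dot z_j\hA_{nj}P_n}{z-z_j}
\]
is a polynomial of degree less than $n$. The second column is
$\ee_2/\kappa_n=\frac12(\Cau[P_n]-E_n)$. So by \eqref{leib} and Lemma \ref{key},
\[
  \Cau[R]=\dot E_n-B_\infty E_n+\sum_{j=2}^m\frac{\dot z_j\hA_{nj}E_n}{z-z_j}.
\]
Every term is $\OO(z^n)$ as $z\to0$, by \eqref{ends}. Lemma \ref{van} gives $R=0$, and
hence $\Cau[R]=0$. These are the two columns of $\dot Y_n=B_nY_n$.

The coefficient of $z^n$ in $\Cau[R]=0$ reads
\[
  \Big(\frac{\dot\kappa_n}{\kappa_n}\mathbb I+B_\infty
  +\sum_{j=2}^m\frac{\dot z_j}{z_j}\hA_{nj}\Big)\ee_1=0 .
\]
The matrix $B_\infty$ is lower triangular with diagonal entries
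$\pm\dot\kappa_n/\kappa_n$, and $(\hA_{nj})_{11}=-(A_{nj})_{22}$ because
${\rm Tr}A_{nj}=-\rho_j$. This gives \eqref{Binf}.
\end{proof}

Written out in components with the help of \eqref{res} and \eqref{Binf}, this is
Proposition 3.3 of \cite{FW}.

\begin{corollary}\label{schl}
The Schlesinger equations \eqref{Sch} hold. The monodromy matrix of $Y_n$ for a simple
positive loop around $z_j$ has the form
\begin{equation}
  M_j=\begin{pmatrix}1&c_j\\0&e^{-2\pi i\rho_j}\end{pmatrix},\qquad
  j=1,\dots,m,\infty,\qquad \rho_\infty:=-\rho,
\end{equation}
with $c_j$ independent of $t$ and $n$.
\end{corollary}
\begin{proof}
At a fixed $z$ off the contour $A_n=Y_n'Y_n^{-1}$ is smooth in $t$. So are its residues,
being determined linearly by $m$ values of $A_n$. Equating mixed derivatives of $Y_n$
gives $\dot A_n-B_n'=[B_n,A_n]$. The double poles cancel, and the residue at $z_j$ is the
first equation in \eqref{Sch}. The sum over $j$ is the second.

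By Proposition \ref{spec}, $Y_n$ continues analytically along any loop avoiding the
$z_j$, and returns as $Y_nM$ with $M$ constant in $z$. As $B_n$ and $K_n$ are rational in
$z$, the relations $\dot Y_n=B_nY_n$ and $Y_{n+1}=K_nY_n$ persist under continuation.
Hence $Y_n\dot M=0$, and $M$ is the same for $n$ and $n+1$. The first column of $Y_n$ is
a polynomial, so $M\ee_1=\ee_1$. Lastly $\det Y_n=-2z^n/w$ gives
$\det M_j=e^{-2\pi i\rho_j}$.
\end{proof}

Theorem \ref{main} is now proved. Part (i) is Proposition \ref{spec}. Part (ii) consists
of Propositions \ref{rec}, \ref{disc}, \ref{bil} and Corollary \ref{coef}. Parts (iii)
and (iv) are Proposition \ref{defo} and Corollary \ref{schl}.

\begin{remark}\label{fp}
The condition $\Re\rho_j>0$ served only to define $E_n(z_j)$ and to justify \eqref{ibp}
and \eqref{leib}. If a singularity on $\TT$ has any non-integer exponent, one may use the
classical finite-part integral instead. The initial piece of each arc issuing from $z_j$
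is replaced by a small positive loop around $z_j$, counted with the factor
$(e^{2\pi i\rho_j}-1)^{-1}$. This leaves convergent integrals unchanged, and the
integral of a derivative is still zero. The new path avoids $z_j$, so it can be held
fixed while $t$ varies slightly. Thus \eqref{ibp} and \eqref{leib} remain valid and the
proofs apply unaltered. In particular Theorem \ref{main} extends to the integrable range
$-1<\Re\rho_j\le0$, $\rho_j\ne0$.
\end{remark}

\end{document}
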